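\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Mx}{M_{\max}}

\begin{document}

\title{Maximum mass of interacting quark stars in Rastall gravity: rigorous bounds and a reversed trend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies have reported that lowering the Rastall parameter $\eta$ below its general relativistic value $\eta=1$ makes interacting quark stars heavier. We prove that the trend is the opposite once the star is matched to vacuum. For any smooth self-bound equation of state whose effective squared sound speed stays below a constant $c_*^2\in[1/3,1/2)$, the maximum mass increases strictly with $\eta$. We give a power-law bound that is exact for the bag model. For interacting quark matter we obtain closed-form two-sided bounds on the entire causal parameter range. At $\bar\lambda=0.6$, $B_{\rm eff}=90$ MeV/fm$^3$ and $\eta=0.8$, they replace the reported $2.57\,M_\odot$ by a value between $1.83$ and $2.02\,M_\odot$. The proofs rest on a sharp inequality for the Tolman--Oppenheimer--Volkoff equations that compares causal equations of state even when they cross.
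\end{abstract}

\maketitle

\section{Introduction}

Pulsars heavier than $2M_\odot$ \cite{Fonseca,Romani} and the $2.50$--$2.67\,M_\odot$ secondary of GW190814 \cite{LIGO} have made the maximum mass $\Mx$ a central test of dense matter. Quark stars (QSs) can reach such masses if interactions stiffen the equation of state (EoS). The interacting quark matter (IQM) model of Zhang and Mann \cite{ZM} describes this with two parameters, an interaction strength $\bar\lambda$ and a bag constant $B_{\rm eff}$.

Modified gravity offers a second route. In Rastall's theory \cite{Rastall}, a parameter $\eta$ measures the nonconservation of the matter stress tensor, and $\eta=1$ is general relativity (GR). Neutron stars \cite{Oliveira} and radial pulsations \cite{Maulana,Pretel} have been studied numerically in this theory. Banerjee, Pradhan, Sakall{\i} and Dixit \cite{BPSD} computed IQM stars and found that $\Mx$ rises from $2.22$ to $2.57\,M_\odot$ as $\eta$ falls from $1$ to $0.8$. The same trend was reported in Rastall--Rainbow gravity \cite{RR}.

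Rastall's equations are Einstein's equations for a conserved effective stress tensor \cite{LH,Visser}. The interpretation of this identity is debated \cite{Darabi,Pretel}, but we use only the algebra. It implies that a star ends where the \emph{effective} pressure vanishes, whereas Ref.~\cite{BPSD} stops at zero matter pressure. For the bag model, correcting this merely rescales the bag constant. For IQM the problem is harder. The effective EoSs for two values of $\eta$ cross, one being stiffer at low pressure and the other at high pressure. Arguments based on a pointwise ordering of EoSs, in the tradition of Rhoades and Ruffini \cite{RhR}, therefore do not determine the sign of the effect.

Here we prove an inequality that controls $\Mx$ for crossing EoSs (Proposition~\ref{P}). It yields a monotonicity theorem in $\eta$ for general matter (Theorem~\ref{T1}) and two-sided bounds for IQM at all causal parameter values (Theorem~\ref{T2}). These reverse the $\eta$ dependence found in Ref.~\cite{BPSD} throughout its tabulated range. We also prove the dependence on $\bar\lambda$ and $B_{\rm eff}$ observed there (Theorem~\ref{T3}). To our knowledge, no such bounds have been given before. None of the proofs uses numerical integration.

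Section~\ref{s2} parametrizes the EoS, and Sec.~\ref{s3} sets up the structure equations and the surface condition. Section~\ref{s4} derives the mass bounds from Proposition~\ref{P}. Section~\ref{s5} proves that proposition through a stability analysis, and Sec.~\ref{s6} concludes. We set $G=c=1$ and write $B=B_{\rm eff}$.

\section{EoS of interacting quark matter}\label{s2}

We take the branch $\lambda>0$ of the IQM EoS \cite{ZM}, which is the one used in Ref.~\cite{BPSD}:
\begin{equation}\label{eos}
p=\frac{\rho-4B}{3}+\frac{4\lambda^2}{9\pi^2}\left(-1+\sqrt{1+\frac{3\pi^2(\rho-B)}{\lambda^2}}\right),\qquad \bar\lambda=\frac{\lambda^2}{4B}.
\end{equation}
Put $b=4\lambda^2/\pi^2$ and $\xi_0=1+\pi^2/(2\bar\lambda)$. Then Eq.~\eqref{eos} has the parametrization
\begin{equation}\label{par}
\rho+p=\frac b4(\xi^2-1),\qquad \rho-3p=\frac b2(\xi_0-\xi),\qquad \xi>1 .
\end{equation}
Indeed, these relations give $\rho=B+b(3\xi^2-2\xi-1)/16$, so the square root in Eq.~\eqref{eos} equals $(3\xi-1)/2$. The trace $\rho-3p$ changes sign at $\xi=\xi_0$. The limit $\bar\lambda\to0$ is the bag model, and $\bar\lambda\to\infty$ gives $p=\rho-2B$.

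\section{Rastall gravity and the TOV equations}\label{s3}

The field equations are $G_{\mu\nu}-\frac12(\eta-1)g_{\mu\nu}R=8\pi T_{\mu\nu}$. We assume $\eta>1/2$ and put $k=1/(2\eta-1)$. Eliminating the scalar curvature gives Einstein's equations for a perfect fluid with
\begin{equation}\label{eff}
\rho_{\rm eff}+p_{\rm eff}=\rho+p,\qquad \rho_{\rm eff}-3p_{\rm eff}=k(\rho-3p).
\end{equation}
Write $\epsilon=4\pi\rho_{\rm eff}$, $P=4\pi p_{\rm eff}$ and $w=\epsilon+P$. For the metric $-e^{2\phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2$, with $e^{-2\Lambda}=1-2m/r$, the Tolman--Oppenheimer--Volkoff (TOV) equations read
\begin{equation}\label{tov}
m'=r^2\epsilon,\qquad P'=-w\phi',\qquad \phi'=\frac{m+r^3P}{r(r-2m)} .
\end{equation}

The exterior is Schwarzschild. Without a surface layer, $m$ and $\phi'$ are continuous at the stellar radius $R$ \cite{Israel}. Hence
\begin{equation}\label{surf}
P(R)=0,\qquad M=m(R).
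\end{equation}
The analogous interface condition in $f(R,T)$ gravity is discussed in Ref.~\cite{SL}.

The prescription stated in Ref.~\cite{BPSD} is instead $p(R)=0$ and $M=\int4\pi r^2\rho\,dr$. At $p=0$, Eq.~\eqref{eff} gives $p_{\rm eff}=(1-k)\rho/4$, which vanishes only in GR. For $\eta<1$, that prescription continues past the true surface into a layer under effective tension, and the result does not match vacuum. For $\eta>1$ it stops too early: the true surface has $-B<p<0$.

Since the effective fluid obeys the Einstein--Euler equations, sound travels with $c_{\rm eff}^2=dP/d\epsilon$. We write $\sigma=d\epsilon/dP$. An EoS $\epsilon(P)$ is called \emph{admissible} if it is $C^2$ for $P\ge0$, self-bound ($\epsilon(0)>0$) and causal ($\sigma\geq1$). We define $\Mx$ as the supremum of $M$ over all central pressures $P_c$.

For IQM, Eqs.~\eqref{par} and \eqref{eff} give
\begin{equation}\label{iqm}
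\sigma=\frac{3\xi-k}{\xi+k},\qquad \xi_s=-k+\sqrt{k^2+2k\xi_0+1},\qquad \rho_s=\frac b4(\xi_s^2-1),
\end{equation}
where $\xi_s>1$ and $\rho_s$ are the surface values of $\xi$ and $\rho_{\rm eff}$. The function $\sigma$ increases with $\xi$, so admissibility means $\xi_s\ge k$. In terms of
\begin{equation}
u=(2\eta-1)\,\xi_0,
\end{equation}
this is $2u\ge3-(2\eta-1)^2$. Thus the \emph{causal range} is
\begin{equation}\label{causal}
\eta\ge1,\qquad\text{or}\qquad \eta<1\ \text{ and }\ \bar\lambda\le\frac{\pi^2(2\eta-1)}{4(1-\eta^2)} .
\end{equation}

\section{Analytical results and discussion}\label{s4}

\subsection{Response of the maximum mass to the EoS}

For a family of EoSs $\epsilon(P,t)$ labeled by a parameter $t$, define
\begin{equation}
y=\frac Pw,\qquad Y=1-(1+\sigma)y,\qquad S=\frac{\partial_t\epsilon|_P}{w}.
\end{equation}

\begin{proposition}\label{P}
Let $\epsilon(P,t)$, $t_1\le t\le t_2$, be a $C^2$ family of admissible EoSs. Suppose that continuous functions $A(t)$ and $C(t)\ge0$ satisfy
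\begin{equation}\label{hyp}
S\ge AY+C\left(Y-\tfrac14\right)\qquad\text{for all }P\ge0 .
\end{equation}
Then
\begin{equation}
\Mx(t_2)\le \Mx(t_1)\exp\left(-\frac12\int_{t_1}^{t_2}A\,dt\right).
\end{equation}
\end{proposition}

The proof is in Sec.~\ref{s5}. The term $AY$ corresponds to rescaling $\epsilon$ and $P$ by a common factor. The essential term is $Y-1/4$, which in general takes both signs. A first consequence, a statement purely about GR, shows that the constant $1/4$ cannot be increased.

\begin{corollary}
Multiply the enthalpy density $w$ of an admissible EoS by $\ell\ge1$ at each pressure. Then $\Mx$ is at least $\ell^{-2}$ times its original value. The exponent $2$ is optimal.
\end{corollary}

\begin{proof}
With $t=-\ln\ell$ we have $S=-1=-4Y+4(Y-\frac14)$. Apply Proposition~\ref{P} with $A=-4$ and $C=4$.

For optimality, start from $\epsilon=1+P$, which becomes $\epsilon=\ell+\sigma P$ with $\sigma=2\ell-1$. Equation~\eqref{tov} and $m\ge\epsilon r^3/3$ give $(1/\epsilon)'\ge\sigma r/3$, so $\epsilon\le6/(\sigma r^2)$. Hence $R^2\le6/(\sigma\ell)$ and $M\le6R/\sigma=O(\ell^{-2})$.
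\end{proof}

\subsection{Variation of $\eta$ for general matter}

\begin{theorem}\label{T1}
Suppose that the effective EoSs of a barotropic fluid form an admissible $C^2$ family on an interval of $\eta$. Suppose also that $c_{\rm eff}^2\le c_*^2$ on this interval, where $1/3\le c_*^2\le1$. Then
\begin{equation}
\frac{\Mx(\eta)}{(2\eta-1)^{\gamma}},\qquad \gamma=\frac1{2c_*^2}-1,
\end{equation}
is nondecreasing in $\eta$. In particular, $\Mx$ increases strictly with $\eta$ if $c_*^2<1/2$.
\end{theorem}

\begin{proof}
Take $t=\ln k$. At a fixed state of the matter, Eq.~\eqref{eff} shows that $\epsilon$ changes at the rate $(\epsilon-3P)/4$ and $P$ at the opposite rate. Therefore
\begin{equation}\label{SR}
S=\tfrac14(1+\sigma)(1-4y)=Y+\tfrac14(\sigma-3).
\end{equation}
With $\sigma_*=c_*^{-2}$, this gives $S\ge(\sigma_*-2)Y+(3-\sigma_*)(Y-\frac14)$. Apply Proposition~\ref{P} with $A=\sigma_*-2=2\gamma$.
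\end{proof}

For the bag model, $p_{\rm eff}=(\rho_{\rm eff}-4kB)/3$, so $\Mx(\eta)=\sqrt{2\eta-1}\,\Mx(1)$. The bound is therefore attained at $c_*^2=1/3$. In general $S$ changes sign where $\rho=3p$, and the theorem makes no assumption about where this happens.

\subsection{Variation of $\eta$ for interacting quark matter}

The sound speed of IQM decreases with density, which permits a stronger result. Define
\begin{equation}\label{Gam}
\Gamma(u)=\begin{cases}4(u+1)^2u^{-3/2}, & v=u,\quad u\le3,\\[3pt]
(v+5)(1+1/v)^{3/2}, & v=\frac12\left(\sqrt{25+32u}-5\right),\quad u\ge3 .\end{cases}
\end{equation}
This function is continuous, and on both branches
\begin{equation}\label{dG}
\frac{d\ln\Gamma}{d\ln u}=\frac{v-3}{2(v+1)} .
\end{equation}

\begin{theorem}\label{T2}
Fix $\bar\lambda>0$ and $B>0$. On the causal range \eqref{causal}, $\Mx/\Gamma(u)$ is nondecreasing in $\eta$, and $\Mx\sqrt{\rho_s}$ is nonincreasing in $\eta$. For causal $\eta\le1$, therefore,
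\begin{equation}\label{two}
\sqrt{\frac{\rho_s(1)}{\rho_s(\eta)}}\ \le\ \frac{\Mx(\eta)}{\Mx(1)}\ \le\ \frac{\Gamma\big((2\eta-1)\xi_0\big)}{\Gamma(\xi_0)} ,
\end{equation}
and both inequalities reverse for $\eta\ge1$. Moreover:

(a) $\Mx$ increases strictly with $\eta$ wherever $\bar\lambda(2-\eta)\le\pi^2(2\eta-1)/4$. This includes all $\bar\lambda\le1.23$ with $\eta\ge0.8$.

(b) If $\bar\lambda\le0.6$, then $\Mx(\eta)<\Mx(1)$ for every causal $\eta<1$.
\end{theorem}

\begin{proof}
Take $t=\ln k$. Equations~\eqref{par}, \eqref{iqm} and \eqref{SR} give
\begin{equation}\label{H}
Y=\frac{kH}{\xi+k},\qquad S=\frac{k(H-1)}{\xi+k},\qquad
H=1+\frac{2\xi(\xi_0-\xi)}{\xi^2-1}=-1+\frac{\xi_0-1}{\xi-1}+\frac{\xi_0+1}{\xi+1}.
\end{equation}
On $\xi>1$ the function $H$ is convex and decreases from $+\infty$ to $-1$, with $H(\xi_0)=1$.

Let $\xi_*$ be the unique solution of $4kH=\xi+k$. Define $C,E>0$ by $C+E=4k/(\xi_*+k)$ and $C=4kE|H'(\xi_*)|$, and put $A=1-C-E$. Then
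\begin{equation}
S-AY-C\left(Y-\tfrac14\right)=\frac{k}{\xi+k}\left[EH+C\,\frac{\xi+k}{4k}-1\right].
\end{equation}
The bracket is convex and vanishes, together with its derivative, at $\xi_*$. It is thus nonnegative, and Eq.~\eqref{hyp} holds with
\[
A=\frac{v_*-3}{v_*+1},\qquad v_*=\frac{\xi_*}{k}.
\]

We next show that $v_*\ge v$. Note that $u=\xi_0/k$. If $u\le3$, then $4kH(\xi_0)\ge\xi_0+k$, so $\xi_*\ge\xi_0$ and $v_*\ge u$. If $u\ge3$, then $\xi_*\le\xi_0$, and hence $H(\xi_*)\ge2\xi_0/\xi_*-1$. This inequality reads $v_*^2+5v_*\ge8u$, which again gives $v_*\ge v$. Since $d\ln u=-dt$, Proposition~\ref{P} and Eq.~\eqref{dG} prove the first monotonicity statement.

For the second, put $H_s=H(\xi_s)$. It is positive because $Y=1$ at the surface. From $H\le H_s$ we get $S\le(1-1/H_s)Y$. Equality holds at the surface, where $S=d\ln\rho_s/dt$. Now apply Proposition~\ref{P} with parameter $-t$, $A=-(1-1/H_s)$ and $C=0$.

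The condition in (a) is $u\ge3$, where $\Gamma$ increases strictly. This also proves (b) when $u\geq3$. Suppose then that $\bar\lambda\le0.6$ and $u<3$. We have $\xi_0>9.22$, so $2\eta-1<0.326$, and causality forces $u>1.446$. As $\Gamma$ decreases on $(0,3)$, we obtain $\Gamma(u)<13.8<14.2<\Gamma(\xi_0)$.
\end{proof}

Table~\ref{tab} evaluates these bounds for the reference model of Ref.~\cite{BPSD}. Every Rastall value reported for this model lies outside the allowed interval, on the opposite side of the GR mass. By part (b), no causal $\eta<1$ brings this model into the mass range of GW190814.

\begin{table}[h]
\caption{Bounds from Theorem~\ref{T2} for $\bar\lambda=0.6$, rounded outward. The ratios do not depend on $B$. The masses are for $B=90$ MeV/fm$^3$ and take the GR value $2.22\,M_\odot$ of Ref.~\cite{BPSD} as input; the two surface prescriptions agree at $\eta=1$.}\label{tab}
\begin{ruledtabular}
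\begin{tabular}{cccc}
$\eta$ & $\Mx(\eta)/\Mx(1)$ & $\Mx$ [$M_\odot$] & Ref.~\cite{BPSD} [$M_\odot$]\\ \hline
0.8 & 0.825--0.908 & 1.83--2.02 & 2.57\\
0.9 & 0.918--0.954 & 2.03--2.12 & 2.35\\
1.0 & 1 & 2.22 & 2.22\\
1.1 & 1.045--1.075 & 2.32--2.39 & 2.13\\
1.2 & 1.089--1.144 & 2.41--2.54 & 2.07
\end{tabular}
\end{ruledtabular}
\end{table}

Published numerical values show that some restriction on the stiffness is needed for monotonicity. At $\bar\lambda=\infty$ the effective EoS is linear, with $c_{\rm eff}^2=\eta/(3\eta-2)$ and $\rho_s=2B/\eta$. Reference~\cite{Drischler} gives $\Mx\sqrt{\rho_s}\simeq0.0851$, $0.0799$ and $0.0644$ for squared sound speeds $1$, $5/6$ and $1/2$. These correspond to $\Mx\sqrt{2B}\simeq0.0851$, $0.0842$ and $0.0911$ at $\eta=1$, $10/9$ and $2$. The mass thus dips by about one percent near the causal limit.

\subsection{Variation of $\bar\lambda$ and $B_{\rm eff}$}

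\begin{theorem}\label{T3}
At fixed $\eta$, the product $\Mx\sqrt B$ depends only on $\bar\lambda$, and it increases strictly with $\bar\lambda$ on the causal range.
\end{theorem}

\begin{proof}
The first claim is the scale invariance of Eq.~\eqref{tov}. For the second, write
\[
P=\tfrac\pi4b(\xi-1)(\xi+1+2k)-4\pi kB,\qquad \epsilon=\tfrac\pi4b(\xi-1)(3\xi+3-2k)+4\pi kB .
\]
Take $t=-\ln b$ at fixed $B$ and $k$. Then $S=k(\xi-1)/[(\xi+1)(\xi+k)]$. By Eq.~\eqref{H}, $S\ge AY$ with $A=(\xi_s-1)/[(\xi_s+1)H_s]>0$. Apply Proposition~\ref{P} with $C=0$.
\end{proof}

\section{Equilibrium and stability: proof of Proposition~\ref{P}}\label{s5}

We first bound the compactness of any causal star. We then show that the stars which determine $\Mx$ obey a comparison principle, and apply it to an explicit trial perturbation. We use the standard existence and uniqueness of solutions with a regular center \cite{RS}, and their differentiable dependence on parameters.

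\subsection{Causality and compactness}

Let $D=r\,d/dr$ and
\begin{equation}
x=\frac mr,\qquad f=1-2x,\qquad s=r\phi',\qquad z=\frac{r^3w}{m+r^3P},\qquad \beta=yz .
\end{equation}
Then $x=f(1-\beta)s$ and $0\le\beta<1$. Admissibility gives $0\le y<1/2$. Equation~\eqref{tov} implies
\begin{gather}
Dx=fs(z-1),\qquad D\Lambda=s(z-1),\qquad Dy=-sY,\qquad Dw=-(1+\sigma)sw,\nonumber\\
Ds=sT,\qquad T=z(1+2y+s)-1-2s .\label{flow}
\end{gather}

\begin{lemma}\label{L1}
For an admissible EoS, every star has finite radius and satisfies $x\le2/5$. Moreover, $\Mx<\infty$, and $M\to0$ as $P_c\to0$.
\end{lemma}

\begin{proof}
Put $d=(3m/r^3-\epsilon)/w\ge0$ and $\delta=d/(1+d)$. Then
\[
z=\frac3{1+2y+d},\qquad D\delta=(1-\delta)\left[\sigma s-(3-s)\delta\right].
\]
We claim that $\delta\ge j(s):=s/5+s^3/180$ as long as $s\le2$. Since $\sigma\ge1$,
\[
D(\delta-j)\ge\Phi(\delta):=(1-\delta)[s-(3-s)\delta]-s\,j'(s)\,T ,
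\]
where $T$ is regarded as a function of $\delta$ at given $y$ and $s$.

At $\delta=j$ we have $d\le s$, because $j\le2s/9\le4/9$. Hence $T\le3(1+s)(1-j)-1-2s$ there. Substitution gives
\[
\frac{180\,\Phi(j)}s\ge j\,(36+72s+12s^2+8s^3)-9s^2-2s^3\ge0,
\]
where the last step uses $j\ge s/5$. By the mean value theorem, $D(\delta-j)\ge-a(r)(\delta-j)$, with $a$ continuous and $a\to3$ at the center. Since $\delta-j\to0$ there, an integrating factor proves the claim.

If $s$ first reached $2$ at a point with $P>0$, then $\delta\ge4/9$ and $d\ge4/5$ at that point. This would give $T\le3(3+2y)/(\frac95+2y)-5<0$, a contradiction. Thus $x/f\le s\le2$, that is, $x\le2/5$.

Finally, $m\ge\epsilon(0)r^3/3$ gives both $R^2\le6/[5\epsilon(0)]$ and $R^2\le6P_c/\epsilon(0)^2$. Together with $M\le2R/5$, these prove the remaining statements.
\end{proof}

\subsection{Static perturbations}

Consider a family of stars in which the EoS and $P_c$ depend on $t$. A dot denotes $\partial_t$ at fixed $r$. Define
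\begin{equation}
V=\frac{\dot m}{r^3w},\qquad g=\frac{\dot P}{w}+sV .
\end{equation}
Differentiating Eq.~\eqref{tov} gives
\begin{align}
L[V,g]&:=DV+(3-s)V-\sigma g=S,\label{L}\\
K[V,g]&:=Dg-s\left[(\sigma-z)g-(4-2\beta+s)V\right]=0 .\label{K}
\end{align}
The first is the linearized mass equation. For the second, use $\dot s=sz[(1+2s)V+\dot P/w]$ and $D(\dot P/w)=-sS-\dot s$, and add $D(sV)$.

Differentiating the surface condition \eqref{surf} gives $dR/dt=R\dot P/(ws)$, and hence
\begin{equation}\label{dM}
\frac{d\ln M}{dt}=\frac{zg}s\bigg|_{r=R}.
\end{equation}

Two solutions will be needed. Increasing $P_c$ at fixed EoS gives a pair $(V_0,g_0)$ with $L=K=0$ and $g_0(0)>0$. Rescaling the EoS and the star gives
\begin{equation}\label{sc}
V_1=\frac12\left(1-\frac1z\right),\qquad g_1=y-\frac s{2z},\qquad L[V_1,g_1]=Y,\qquad K[V_1,g_1]=0 .
\end{equation}

\subsection{Static stability and a comparison principle}

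Call a star \emph{leading} if it is heavier than every star with the same EoS and a smaller central pressure. The next proof uses the sliding method familiar from elliptic equations \cite{BN}.

\begin{lemma}\label{L2}
In a leading star, $V_0\ge0$ and $g_0>0$ for $0\le r<R$.
\end{lemma}

\begin{proof}
Use $m$ as the independent variable:
\begin{equation}\label{lag}
r^3=3\int_0^m\frac{dm'}{\epsilon(P)},\qquad \frac{dP}{dm}=-\left(1+\frac P\epsilon\right)\frac{m/r^3+P}{r-2m}.
\end{equation}
Mark the leading star by an asterisk. We claim that every star with $P_c<P_c^*$ has $P(m)<P^*(m)$ on $[0,M]$.

This holds for small $P_c$, and it is an open condition. At the smallest $P_c<P_c^*$ for which it fails, $P\le P^*$ with equality at some $m_1$. Here $m_1\ne0$, and $m_1\neq M$ because $M<M^*$. The two curves are therefore tangent at $m_1$. However, $\epsilon(P)$ is strictly increasing, so the first of Eqs.~\eqref{lag} gives $r(m_1)>r^*(m_1)$. The right side of the second equation increases strictly with $r$, so the slopes differ. This contradiction proves the claim.

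It follows that $r(m)\ge r^*(m)$, or equivalently $m(r)\le m^*(r)$. Letting $P_c\uparrow P_c^*$ gives $V_0\ge0$. Also $dM/dP_c\ge0$, so $g_0(R)\ge0$ by Eq.~\eqref{dM}.

The function $F=we^{\Lambda+2\phi}g_0$ satisfies
\[
DF=-s(4-2\beta+s)\,we^{\Lambda+2\phi}V_0\le0,\qquad F(0)>0,\qquad F(R)\ge0 .
\]
If $F$ vanished at some $r<R$, then $F$ and $V_0$ would vanish on $[r,R]$. By uniqueness they would vanish everywhere, contradicting $F(0)>0$.
\end{proof}

The equations $L=K=0$ are Chandrasekhar's pulsation equations \cite{Chandra} at zero frequency, with displacement proportional to $rV$. A nodeless solution with $g_0(R)\ge0$ excludes growing radial modes by Sturm--Liouville theory. Thus leading stars are stable or marginally stable, and $\Mx$ is unchanged if unstable stars are discarded.

\begin{lemma}\label{L3}
In a leading star, let $(V,g)$ be continuous on $[0,R]$ and $C^1$ in the interior. If $L[V,g]\ge0$, $K[V,g]\le0$ and $g(0)=0$, then $g(R)\le0$.
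\end{lemma}

\begin{proof}
Put $W=Vg_0-V_0g$. Equations~\eqref{flow}, \eqref{L} and \eqref{K}, with Lemma~\ref{L2}, give
\[
D\left(r^3we^{\Lambda+\phi}W\right)=r^3we^{\Lambda+\phi}\left(g_0L-V_0K\right)\ge0 .
\]
Hence $W\ge0$. Consequently
\[
D\left(\frac g{g_0}\right)=\frac K{g_0}-\frac{s(4-2\beta+s)W}{g_0^2}\le0,
\]
so $g\le0$ on $[0,R)$ and, by continuity, at $R$.
\end{proof}

\subsection{A trial perturbation valid for every causal EoS}

\begin{lemma}\label{L4}
In any star with an admissible EoS, the pair
\begin{equation}
V_2=\frac{12-7x-(16-10x)y}{48},\qquad g_2=yU(x),\qquad U=1-\frac x3-\frac{x^2}4-\frac{x^3}4,
\end{equation}
satisfies $L[V_2,g_2]\le Y-\frac14$ and $K[V_2,g_2]\ge0$.
\end{lemma}

\begin{proof}
Equation~\eqref{flow} and $x=f(1-\beta)s$ give
\begin{align*}
\frac{48}s\left(Y-\tfrac14-L\right)={}&f(7-10y)(2+z-3\beta)-4+3x\\
&+\sigma y\left[10x+12x^2+24x^3+\beta f(16+12x+12x^2)\right].
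\end{align*}
Since $\sigma\ge1$, the second line is at least $10xy+16fy\beta$. Inserting $\beta=yz$, we find
\begin{equation}
\frac{48}s\left(Y-\tfrac14-L\right)\ge5(2-5x)(1-2y)+fz\,(7-31y+46y^2).
\end{equation}
The first term is nonnegative by Lemma~\ref{L1} and $y<1/2$. The quadratic in the second term has negative discriminant and is therefore positive.

In $K$ the sound speed cancels:
\[
\frac Ks=-U(1-y-\beta)+f\,\frac{dU}{dx}(\beta-y)+(4-2\beta+s)V_2 .
\]
Explicitly,
\begin{align*}
\frac{48K}s={}&-48+16x+12x^2+12x^3+y\,(64-24x-24x^2-84x^3)\\
&+48(4+s)V_2+\beta\,(32-8x+60x^3-96V_2).
\end{align*}
We have $0<48V_2\le12$, so the term containing $\beta$ is nonnegative. Dropping it and using $s\ge x/f$ gives
\begin{equation}
\frac{48K}s\ge x^2\left[\frac{17-22y}f+12(1-2y)+(12-84y)x\right]\ge\frac{6x^2(1-5x+10x^2)}f\ge0 .
\end{equation}
The middle step holds because the bracket decreases with $y$, so it may be evaluated at $y=1/2$. The final quadratic has negative discriminant.
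\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{P}]
Fix $t$ and a leading star. Vary the EoS together with the central pressure, choosing $dP_c/dt=(A+C)P_c$, and let $(V,g)$ be the resulting perturbation. Consider
\[
(V,g)-A\,(V_1,g_1)-C\,(V_2,g_2).
\]
By Eqs.~\eqref{hyp} and \eqref{sc} and Lemma~\ref{L4}, this pair has $L\ge0$ and $K\le0$. Its second component vanishes at the center, since $g_1(0)=g_2(0)=y(0)$.

Lemma~\ref{L3} and $g_2(R)=0$ now give $g(R)\le Ag_1(R)=-As/(2z)$. By Eq.~\eqref{dM},
\begin{equation}\label{loc}
\frac{d\ln M}{dt}\le-\frac A2 .
\end{equation}

To pass to the maximum mass, fix $\Pi_1>0$ and set
\[
\Pi(t)=\Pi_1\exp\int_{t_1}^t(A+C)\,dt',\qquad \mathcal M(t)=\max_{0<P_c\le\Pi(t)}M(P_c,t).
\]
By Lemma~\ref{L1}, the maximum is attained and $\mathcal M$ is continuous. At any $t>t_1$, the maximizer with the smallest $P_c$ is a leading star. Follow it to $t-h$ with $P_c/\Pi$ held fixed. It remains in the allowed range, so Eq.~\eqref{loc} gives
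\[
\ln\mathcal M(t-h)\ge\ln\mathcal M(t)+\tfrac12A(t)h-o(h).
\]
Thus the continuous function $\ln\mathcal M+\frac12\int_{t_1}^tA\,dt'$ has nonpositive upper left Dini derivative everywhere, and it is therefore nonincreasing. Letting $\Pi_1\to\infty$ completes the proof.
\end{proof}

\section{Final remarks and future directions}\label{s6}

We have bounded the maximum mass of IQM stars in Rastall gravity over the whole causal parameter range. The mass increases with $\bar\lambda$ and scales as $B_{\rm eff}^{-1/2}$, as the numerical results of Ref.~\cite{BPSD} indicated. Its dependence on $\eta$ is the reverse of the one reported there. For $\bar\lambda\le1.23$ and $0.8\le\eta<1$, the maximum mass is strictly below its GR value. In this range of $\bar\lambda$, taking $\eta>1$ raises the mass, but requires negative matter pressure in the outer layers.

We have kept the coupling $8\pi$ of Ref.~\cite{BPSD}. If it is instead normalized by the Newtonian limit of dust, which requires $\eta>2/3$, all masses acquire the factor $\sqrt{(3\eta-2)/(2\eta-1)}$. This factor increases with $\eta$ and so reinforces the trend.

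The proofs cover static, isotropic stars with a smooth self-bound effective EoS and no surface layer. The constant $1/4$ in Proposition~\ref{P} is sharp, as is the exponent of Theorem~\ref{T1} at $c_*^2=1/3$. We do not claim that the threshold $c_*^2=1/2$ is optimal; the numerical values quoted in Sec.~\ref{s4} show only that it cannot be raised to $1$. Finding the exact threshold, and extending the inequality to first-order phase transitions and to rotating stars, remain open problems.

\end{document}
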